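# An elementary proof of Bernig's product formula for valuations on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernig's formula expresses the Alesker–Poincaré pairing of smooth valuations through the Rumin differential. We derive it in full generality from the defining properties of the Alesker–Fu product, using Stokes' theorem, one first variation and a short lemma of linear algebra. The proof does not use Alesker's density theorem, the representation theory behind it, or the Bernig–Bröcker kernel theorem.

## 1. Introduction

Let $M$ be an oriented $n$-manifold and $\pi:S^*M\to M$ its cosphere bundle, with contact form $\alpha$ and fibrewise antipodal map $s$. A *pair* is an element $a=(\omega,\phi)\in\Omega^{n-1}(S^*M)\times\Omega^n(M)$. It represents the *smooth valuation*
$$[a](P)=\int_{N(P)}\omega+\int_P\phi ,$$
where $P$ is a compact submanifold with corners and $N(P)$ is its conormal cycle. The Euler–Verdier involution is $\sigma[\omega,\phi]=(-1)^n[s^*\omega,\phi]$. If $\mu$ has compact support, then $\int\mu$ means $\mu(P)$ for any compact smooth domain $P$ containing $\operatorname{spt}\mu$ in its interior.

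A form is *vertical* if it is a multiple of $\alpha$. For each $(n-1)$-form $\omega$ there is a unique $\tilde\omega$ such that $\tilde\omega-\omega$ and $d\tilde\omega$ are both vertical. The map $\omega\mapsto\tilde\omega$ is a linear differential operator, and $D\omega=d\tilde\omega$ is the Rumin differential [R].

**Theorem** (Bernig [B, Theorem 1.3]). *Let $\mu_i=[\omega_i,\phi_i]$ for $i=1,2$, and suppose that $\mu_2$ has compact support. Then $D\omega_2+\pi^*\phi_2$ and $\pi_*\omega_2$ vanish over $M\setminus\operatorname{spt}\mu_2$, and*
$$\int\mu_1\cdot\sigma\mu_2=(-1)^n\int_{S^*M}\omega_1\wedge(D\omega_2+\pi^*\phi_2)+\int_M\phi_1\,\pi_*\omega_2. \tag{1}$$
*Equivalently,*
$$\int\mu_1\cdot\mu_2=\int_{S^*M}\omega_1\wedge s^*(D\omega_2+\pi^*\phi_2)+\int_M\phi_1\,\pi_*\omega_2. \tag{2}$$

The manifold need not be compact, and the representing forms need not have compact support.

### Earlier proofs

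Bernig checks the formula on valuations $K\mapsto m(K+A)$, where $m$ is a smooth measure and $A$ is a smooth convex body. To reach the general case he uses two substantial results.

* The first is Alesker's theorem that these valuations span a dense subspace ([A2, Corollary 3.1.7], [A3]). Its proof rests on the irreducibility theorem [A1] and the Casselman–Wallach theorem.
* The second is a local version of the Bernig–Bröcker kernel theorem [BB].

Alesker and Bernig [AB, Theorem 2] later described the whole product by differential forms. Their formula contains (2), but needs a much longer argument with blow-ups and Gelfand transforms. Fu [F] interpreted that formula by intersection theory, and noted that deriving it this way would require a density statement.

Hofstätter and Knoerr [HK] gave a more elementary, though still long, proof of the irreducibility theorem. They avoid identifying the pairing of forms with Alesker's pairing, because the known identification relies in part on irreducibility [HK, §2.4].

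### What is new

The proof below needs neither of the two results above. They are replaced by two observations.

1. Differentiating $m(K+A)$ once with respect to $A$ gives an integral over $\partial(K+A)$ with weight $\rho(x)g(v)$, where $\rho$ is an arbitrary function of the point and $g$ is an arbitrary function of the normal. The approximation problem then becomes linear algebra at a single point (Lemma 2).
2. If (2) is first proved for pairs of forms, it implies the support statement for which the kernel theorem was needed.

Working with pairs also removes the need for partitions of unity for valuations and for the open mapping theorem.

The check on the valuations $m(K+A)$ in Step 1 is a shortened form of Bernig's computation, and uses the maps $G_A$ of [BF]. The closest precedent for Lemma 2 is Knoerr's work on translation-invariant valuations. Hessians of ellipsoids serve as a pointwise spanning set in [K1], which credits a similar independent idea to van Handel. In [K2], McMullen's conjecture is deduced from the representation by forms, using the irreducibility of spaces of primitive forms. Lemma 2 treats valuations with no invariance and uses no representation theory.

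## 2. Definitions and conventions

As in [B], we take the existence of the Alesker–Fu product [AF] as given. We use only its defining properties. Pairs carry the $C^\infty$ topology, and *smooth body* means a convex body with smooth boundary of positive curvature.

* **(P1)** The product is bilinear and continuous. We need only that $([a_1]\cdot[a_2])(P)$ is continuous in each pair separately.
* **(P2)** The product commutes with diffeomorphisms and with restriction to open sets. In particular, $\operatorname{spt}(\mu_1\cdot\mu_2)\subset\operatorname{spt}\mu_1\cap\operatorname{spt}\mu_2$.
* **(P3)** Suppose that $\mu_i(K)=m_i(K+A_i)$ for all convex bodies $K\subset\mathbb R^n$, with smooth measures $m_i$ and smooth bodies $A_i$. Then, with $\Delta$ the diagonal embedding,
$$(\mu_1\cdot\mu_2)(K)=(m_1\times m_2)(\Delta K+A_1\times A_2).$$

We identify smooth signed measures with $n$-forms. The cycle $N(P)$ annihilates vertical forms and exact forms, and $\int_{N(P)}\pi^*\eta=\int_Pd\eta$. Hence the pairs
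$$(\alpha\wedge\xi+d\zeta+\pi^*\eta,\;-d\eta) \tag{3}$$
represent zero. We call them *trivial pairs*.

The fibre $S_x^*M$ is oriented as $N(\{x\})$, so $\pi_*\omega(x)=[\omega,\phi](\{x\})$. The total space is oriented so that
$$\int_{S^*M}\omega\wedge\pi^*\phi=\int_M\phi\,\pi_*\omega .$$
The map $s$ multiplies both orientations by $(-1)^n$, and it commutes with $D$. Since $\sigma$ preserves supports, (1) is exactly (2) applied to $\sigma\mu_2$. We will prove (2).

### Model pairs

On $S^*\mathbb R^n=\mathbb R^n\times S^{n-1}$, with coordinates $(x,v)$, put
$$\alpha=\sum_i v_i\,dx_i,\qquad \kappa=\sum_i(-1)^{i-1}v_i\,dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n .$$
Then $dx_1\wedge\dots\wedge dx_n=\alpha\wedge\kappa$. In particular, $\pi^*\phi$ is vertical for every $n$-form $\phi$.

For $h\in C^\infty(S^{n-1})$, extended homogeneously of degree one, let
$$G_h(x,v)=(x+\nabla h(v),\,v).$$
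These maps are orientation-preserving diffeomorphisms, and $G_{g+h}=G_g\circ G_h$. Euler's identity $\langle v,\nabla h\rangle=h$ gives $G_h^*\alpha=\alpha$.

For a smooth body $A$ with support function $h_A$, write $G_A=G_{h_A}$. This map carries $N(K)$ to $N(K+A)$. Indeed, if $K$ is a smooth body, then $N(K)$ is parametrized by $v\mapsto(\nabla h_K(v),v)$, and support functions add. The general case follows from the continuity of $N$ on convex bodies.

A *model pair* is a pair $(G_A^*\pi^*\eta,0)$, where $A$ is a smooth body and $\eta\in\Omega^{n-1}(\mathbb R^n)$ has compact support. Such a pair has compact support. With $m=d\eta$, it represents the valuation
$$K\mapsto\int_{N(K+A)}\pi^*\eta=m(K+A). \tag{4}$$

## 3. Model pairs and trivial pairs suffice

The first lemma is a version of the classical fact that primitive forms of middle degree are spanned by decomposable ones. We include a direct proof.

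**Lemma 1.** *Let $e_1,\dots,e_k,f_1,\dots,f_k$ be a basis of a real vector space $W$. Put $w_i=e_i\wedge f_i$ and $w=\sum_i w_i$. Then $\Lambda^kW$ is spanned by multiples of $w$ together with the elements*
$$\theta_Q=\bigwedge_{i=1}^k\Big(e_i+\sum_jQ_{ij}f_j\Big),\qquad Q\text{ symmetric and positive definite}.$$

*Proof.* Let $U$ be the span. Since $\theta_Q$ is polynomial in $Q$, it lies in $U$ for every symmetric $Q$.

We omit wedge signs and write $e_I=\prod_{i\in I}e_i$, and similarly for $f$ and $w$. A basis monomial of degree $k$ has the form $\pm e_If_Jw_K$ with $I,J,K$ disjoint. The set $L$ of remaining indices has the same size $r$ as $K$.

Given a bijection $\tau:K\to L$, set $Q_{jj}=t_j$ for $j\in J$ and $Q_{i,\tau i}=Q_{\tau i,i}=t_i$ for $i\in K$, with all other entries zero. The term of $(e_i+tf_l)(e_l+tf_i)$ linear in $t$ is $t(w_i-w_l)$. Taking the coefficient of $\prod_{i\in J\cup K}t_i$ in $\theta_Q$ therefore gives
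$$e_If_J\prod_{i\in K}(w_i-w_{\tau i})\in U. \tag{5}$$

Put $u=\sum_{i\in K}w_i$ and $u'=\sum_{l\in L}w_l$. The $w_i$ commute and have square zero, so
$$\sum_\tau\prod_{i\in K}(w_i-w_{\tau i})=\sum_{p=0}^r u^{r-p}(-u')^p .$$
Indeed, a monomial with $r-p$ factors from $K$ and $p$ factors from $L$ has coefficient $(-1)^p\,p!\,(r-p)!$ on both sides.

Finally, $e_If_J(u+u')=e_If_Jw$. So, modulo multiples of $w$, the sum of the elements (5) over all $\tau$ equals
$$(r+1)\,e_If_Ju^r=(r+1)!\,e_If_Jw_K .$$
Hence $e_If_Jw_K\in U$. ∎

**Lemma 2.** *Let $\ell$ be a continuous linear functional on the space of all pairs on $\mathbb R^n$. If $\ell$ vanishes on trivial pairs and on model pairs, then $\ell=0$.*

*Proof.* Every $n$-form on $\mathbb R^n$ is exact, so every pair differs by a trivial pair from one of the form $(\omega,0)$. Write $\ell(\omega)=\ell(\omega,0)$. This functional vanishes on exact forms and on multiples of $\alpha$, hence also on multiples of $d\alpha$. By continuity, $\ell(G_A^*\pi^*\eta)=0$ for all $\eta$, whether or not the support is compact.

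Fix a smooth body $A$ and functions $\rho\in C^\infty(\mathbb R^n)$ and $g\in C^\infty(S^{n-1})$. Choose $\eta$ with $d\eta=\rho\,dx_1\wedge\dots\wedge dx_n$. For small $|t|$, the function $h_A+tg$ is still the support function of a smooth body, so
$$\ell(G_A^*G_{tg}^*\pi^*\eta)=0 .$$
Now $G_{tg}$ is the flow of the vector field $X=(\nabla g(v),0)$, and $\alpha(X)=g$. Differentiate at $t=0$ using Cartan's formula, and discard exact and vertical terms:
$$0=\ell\big(G_A^*\,i_X(\rho\,\alpha\wedge\kappa)\big)=\ell\big(G_A^*(\rho g\,\kappa)\big).$$
The products $\rho(x)g(v)$ span a dense subspace of $C^\infty(\mathbb R^n\times S^{n-1})$, since their span contains all polynomials. As $G_A$ is a diffeomorphism, it follows that
$$\ell(F\,G_A^*\kappa)=0\qquad\text{for all }F\in C^\infty(\mathbb R^n\times S^{n-1}). \tag{6}$$

Fix a point of $\mathbb R^n\times S^{n-1}$, and choose orthonormal coordinates in which its second component is $(0,\dots,0,1)$. For positive definite $Q$, let $A$ be the ellipsoid with $h_A(v)^2=v_n^2+\sum_{i,j<n}Q_{ij}v_iv_j$. At the chosen point,
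$$\alpha=dx_n,\qquad d\alpha=-\sum_{i<n}dx_i\wedge dv_i,\qquad G_A^*\kappa=\pm\bigwedge_{i<n}\Big(dx_i+\sum_{j<n}Q_{ij}\,dv_j\Big).$$
By Lemma 1, the forms $G_A^*\kappa$ and the multiples of $\alpha$ and $d\alpha$ span all $(n-1)$-forms at this point. Finitely many of them therefore form a frame near it. By (6) and a partition of unity, $\ell$ vanishes on all compactly supported forms. By continuity, $\ell=0$. ∎

## 4. Proof of the theorem

For pairs $a_i=(\omega_i,\phi_i)$, put $T_i=D\omega_i+\pi^*\phi_i$. These forms are closed and vertical. Let $B(a_1,a_2)$ denote the right side of (2). Whenever at least one of the two *pairs* has compact support, define
$$E(a_1,a_2)=\int[a_1]\cdot[a_2]-B(a_1,a_2).$$
This expression is bilinear. By (P2), it vanishes if the supports of the pairs, projected to $M$, are disjoint. Steps 1–3 show that it always vanishes.

**Step 1. $E=0$ for two model pairs on $\mathbb R^n$.**

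Let $\omega_i=G_{A_i}^*\pi^*\eta_i$ and $m_i=d\eta_i$. Put $\check A_2=\{-x:x\in A_2\}$ and $C=A_1+\check A_2$.

Let $K$ be a large ball. A point $(x,y)$ with $y\in\operatorname{spt}m_2$ lies in $\Delta K+A_1\times A_2$ exactly when $x\in y+C$. By (4) and (P3),
$$\int[a_1]\cdot[a_2]=\int_{\mathbb R^n}m_1(y+C)\,dm_2(y).$$

The form $d\omega_2=G_{A_2}^*\pi^*m_2$ is vertical, so it equals $D\omega_2$. Since $\nabla h_{\check A_2}(v)=-\nabla h_{A_2}(-v)$, we have $\pi\circ G_{A_2}\circ s\circ G_{\check A_2}=\pi$. Pull back $\omega_1\wedge s^*D\omega_2$ by $G_{\check A_2}$ and apply (4) to the one-point sets $\{y\}$:
$$B(a_1,a_2)=\int_{S^*\mathbb R^n}G_C^*\pi^*\eta_1\wedge\pi^*m_2=\int_{\mathbb R^n}m_1(y+C)\,dm_2(y).$$

**Step 2. $E=0$ if one pair is trivial and the other has compact support.**

A trivial pair represents zero, so we must show that $B=0$.

If $a_2$ is the pair (3), then $D\omega_2=\pi^*d\eta$, so $T_2=0$. Also $\pi_*\omega_2(x)=[a_2](\{x\})=0$. Hence $B=0$.

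Suppose instead that $a_1$ is the pair (3). The terms $\alpha\wedge\xi$ and $d\zeta$ contribute nothing, because $s^*T_2$ is vertical, closed and compactly supported. For the term $\pi^*\eta$, change variables by $s$, note that $\pi_*\pi^*\eta=0$, and apply Stokes' theorem:
$$\int\pi^*\eta\wedge s^*T_2=(-1)^n\int\pi^*\eta\wedge d\tilde\omega_2=\int\pi^*d\eta\wedge\tilde\omega_2=\int_M d\eta\;\pi_*\omega_2 .$$
The last equality holds because $\alpha$ vanishes on the fibres. This cancels the contribution of $\phi_1=-d\eta$.

**Step 3. $E=0$ whenever one pair has compact support.**

First let $M=\mathbb R^n$. If one compactly supported pair is fixed, then $\int[a_1]\cdot[a_2]$ is the value of the product on a fixed ball. So $E$ is continuous in the other pair, by (P1).

For a model pair $a_1$, Steps 1 and 2 and Lemma 2 give $E(a_1,\cdot)=0$. Now fix any compactly supported $a_2$. We have just shown that $E(\cdot,a_2)$ vanishes on model pairs, and by Step 2 it vanishes on trivial pairs. By Lemma 2 it is zero.

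For general $M$, multiply the compactly supported pair by a partition of unity on $M$. We may then assume that its support lies in an oriented chart $U\cong\mathbb R^n$. Multiply the other pair by a function in $C_c^\infty(U)$ equal to $1$ near that support. This does not change $E$. Both pairs now have compact support in $U$, and (P2) reduces the claim to the case of $\mathbb R^n$.

**Step 4. Only the valuation $\mu_2=[a_2]$ is assumed to have compact support.**

For every pair $b$ with compact support in $M\setminus\operatorname{spt}\mu_2$, Step 3 and (P2) give
$$B(b,a_2)=\int[b]\cdot\mu_2=0 .$$
The two components of $b$ are arbitrary test forms. Hence $T_2$ and $\pi_*\omega_2$ vanish over $M\setminus\operatorname{spt}\mu_2$.

Both sides of (2) are therefore defined for every $a_1$. Neither side changes when $a_1$ is multiplied by a compactly supported function equal to $1$ near $\operatorname{spt}\mu_2$. After this multiplication, (2) follows from Step 3. ∎

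## 5. Consequences

This section is not needed for the proof above.

**The two omitted inputs.** Taking $\mu_2=0$ in Step 4 shows that $[\omega,\phi]=0$ forces $D\omega+\pi^*\phi=0$ and $\pi_*\omega=0$. This is the necessity part of the kernel theorem.

By Lemma 2 and the Hahn–Banach theorem, model pairs and trivial pairs together span a dense subspace of the pairs on $\mathbb R^n$. So the valuations $m(\,\cdot+A)$ span a dense subspace of the valuations represented by forms.

**Self-adjointness** [B, Theorem 1.5]. Let $M$ be Riemannian. Give $S^*M$ the Sasaki metric, with Hodge star $*$, and its canonical contact form, with Reeb field $R$. The derivation and signature operators are given by $\Lambda\mu_i=[i_RT_i,0]$ and $\mathcal S\mu_i=[*T_i,0]$. If $\mu_2$ has compact support, then
$$\int\Lambda\mu_1\cdot\mu_2=\int i_RT_1\wedge s^*T_2,\qquad \int\mathcal S\mu_1\cdot\mu_2=(T_1,s^*T_2)_{L^2}.$$
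Since $T_2$ has compact support, Step 3 gives the same formulas with the indices exchanged.

The second expression is symmetric because $s$ is an isometric involution. For the first, use $T_i=\alpha\wedge i_RT_i$ and $s^*\alpha=-\alpha$:
$$\int i_RT_1\wedge s^*T_2=(-1)^n\int T_1\wedge s^*i_RT_2=\int i_RT_2\wedge s^*T_1 .$$
As the product is commutative [AF], the operators $\Lambda$ and $\mathcal S$, and hence the Laplacian $(-1)^n\mathcal S^2$, are formally self-adjoint.
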